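# Sequential Cursed Implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the social choice rules that can be virtually implemented when agents learn from observed events but neglect hypothetical ones. With interdependent values, any positive degree of cursedness removes all incentive and participation constraints. Moreover, whatever can be implemented for rational agents can be implemented, by one mechanism, for every degree of cursedness.

## 1 Introduction

Mechanism design assumes that agents can reason about events that have not happened. A bidder should ask what the object would be worth if he won, and a voter should ask what would be true if he were pivotal. Many people skip these questions, although they draw the right conclusion once the event is in front of them (Esponda and Vespa, 2014).

Cohen and Li (2022) capture this pattern with sequential cursed equilibrium (SCE), which extends the cursed equilibrium of Eyster and Rabin (2005). In their theory, strategically equivalent games can have different outcomes. A designer who controls the timing of information therefore has a new instrument. Can she use it to undo the winner's curse? Is she still bound by incentive compatibility?

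We answer both questions for finite environments with interdependent values. Each agent has a degree of cursedness between $0$ (rational) and $1$ (fully cursed). The designer knows only that the profile of degrees lies in some closed set. She wants every equilibrium, at every such profile, to be close to her target rule. Our main result is the following.

> A rule is virtually implementable if and only if it is measurable and satisfies the incentive and participation constraints of those agents who might be fully rational.

Measurability is the condition of Abreu and Matsushima (1992b). For generic payoffs, every rule satisfies it.

The result has two consequences. First, cursedness can always be undone: anything the designer can achieve with rational agents, she can achieve without knowing who is cursed or by how much. Second, if all agents are known to be at least slightly cursed, private information ceases to protect them. Generically, the designer can then implement any rule, including rules that are worse for everyone than staying out.

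To see the idea, consider two agents and a project. The state is good or bad with equal probability. Agent 2 knows the state, and agent 1 has a veto. Table 1 gives the payoffs.

*Table 1: Payoffs of agents 1 and 2.*

| | good | bad |
|---|---|---|
| project | $\frac12,\ 1$ | $-1,\ -1$ |
| no project | $0,\ 0$ | $0,\ 0$ |

The efficient rule undertakes the project when agent 2 reports the good state. A rational agent 1 values this rule at $\frac14$. A fully cursed agent 1 treats the report as unrelated to the state, values the rule at $-\frac18$, and vetoes it. Here one could show him the report first. In general, however, disclosing reports destroys the Bayesian incentives of rational agents.

Our mechanism discloses almost nothing. It asks agent 1 to sign up, and gives him a right to cancel during a cooling-off period of $T$ dates. A cancellation at date $t$ takes effect with probability $1-t/T$. At each date the designer announces a very noisy signal of the report, which moves his expected value of the project by an amount of order $1/\sqrt T$. If he cancels just after that value has fallen, then with a small probability he is sold the project at its new expected value.

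Today's version of this sale is worth exactly zero to him, because he understands the news he has seen. Tomorrow's version looks like a bargain, because he foresees that the price may fall and neglects what the fall would mean. For an agent of degree $\chi$, waiting one date has a perceived benefit of order $\chi/\sqrt T$ and a cost of order $1/T$. So when $T$ is large, he keeps planning to cancel and, with high probability, lets his right expire. This reasoning never used the merits of the rule. It works equally well for the rule that always undertakes the project, which costs him $\frac14$.

The distinction between observed and hypothetical events is essential. Under normal-form cursed equilibrium, agents behave like rational agents with modified utilities (Eyster and Rabin, 2005). The usual constraints then apply to those utilities, however the mechanism is timed. In the example, the efficient rule is out of reach when $\chi>\frac23$, and the second rule is out of reach for every $\chi$.

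We add two further results. With two agents, and mechanisms that communicate by public announcements, overriding an incentive constraint takes on the order of $\chi^{-2}$ stages. Our construction attains this rate. We also give a simple auction for the common-value model of Milgrom and Weber (1982) that reproduces the rational second-price outcome exactly, for any number of bidders and any degrees of cursedness.

Our proof borrows from Abreu and Matsushima (1992a, 1992b), who treat rational agents. We use their measurability condition, their small-stakes elicitation, and their device of fining the first agent to deviate in a list of reports. For cursed agents, Chen, Eden and Wang (2021) design sealed-bid auctions that protect bidders from losses. Rubbini (2023) shows that Bayesian incentive compatibility remains necessary under a broad class of solution concepts, and notes that cursed equilibrium lies outside that class. We know of no earlier characterization of implementation under SCE.

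It is well known that naive, dynamically inconsistent agents procrastinate (Akerlof, 1991; O'Donoghue and Rabin, 1999), can be money-pumped (Green, 1987), and can be screened with options that they never exercise (Eliaz and Spiegler, 2006; Yu, 2021). The closest results concern preferences that violate expected utility. Ahn, Zhang and Zhang (2026) show that gradual resolution of risk lets a seller approximate any allocation and any division of surplus, even if the buyer foresees his own behavior. Rivera Mora and Strack (2025) obtain related results that allow several agents. In those papers the designer's own coin tosses supply the leverage. A cursed agent evaluates public coin tosses correctly, and our mechanism moves him only with news about other agents' types. That news must be elicited from the agents themselves, in every equilibrium, and released without upsetting any agent who happens to be rational.

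Section 2 states the general results, Section 3 treats auctions, and Section 4 takes up limitations. The longer proofs are in Appendix A.

## 2 Definitions and general results

### 2.1 Mechanisms and equilibrium

There are agents $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has a type $\theta_i$ in a finite set $\Theta_i$. The type profile $\theta\in\Theta$ has a common prior $p$ with full support. A finite set $X$ of at least two alternatives contains a status quo $x_0$. Agent $i$'s payoff from alternative $x$ and transfer $\mu_i$ is $u_i(x,\theta)+\mu_i$. We normalize $u_i(x_0,\theta)=0$ and $|u_i|\le1$.

A **contract** is a lottery $q\in\Delta(X)$ together with a transfer vector $\mu$. We write $U_i(\cdot,\theta)$ for the payoff from a contract. A **rule** is a function $f:\Theta\to\Delta(X)$. Alternatives may specify payments, so a rule can prescribe prices as well as allocations.

A **mechanism** is a finite extensive game form of perfect recall, possibly with chance moves, with a contract at each terminal history. The agents in a given, possibly empty, set $N_0\subseteq N$ have a veto. Each of them moves at the start and has an action *out*, which guarantees $x_0$ and a zero transfer to himself. In the induced game, nature draws $\theta$ in one move, each agent observes his type, and the mechanism is played.

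We now recall the solution concept of Cohen and Li (2022, Section 2.3), allowing the degree of cursedness to differ across agents. The **coarse sets** are the cells of the coarsest partition of non-terminal histories that could serve as information sets in a game of perfect recall. Nature's coarse sets are singletons. Let $\sigma^\nu\to\sigma$ be a sequence of fully mixed strategy profiles, and let $I$ be an information set of agent $i$. He has two conjectures at $I$.

- The **Bayesian conjecture** starts from the limit of the beliefs on $I$ induced by $\sigma^\nu$. The other agents continue according to $\sigma$, and nature uses its true probabilities.
- For the **cursed conjecture**, fix $\nu$. At each coarse set $F$ of another agent or of nature, let actions be drawn from their distribution under $\sigma^\nu$ conditional on both $I$ and $F$ being reached. Bayes' rule then gives a belief on $I$. The conjecture is the limit of these beliefs and strategies.

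A **plan** at $I$ is a continuation strategy for $i$. Its **perceived payoff** is $\chi_i$ times its expected payoff under the cursed conjecture, plus $1-\chi_i$ times its expected payoff under the Bayesian conjecture. For $\chi\in[0,1]^N$, the profile $\sigma$ is a **$\chi$-SCE** if, for some such sequence, all the limits exist and each $\sigma_i(I)$ is the first move of a plan that maximizes the perceived payoff at $I$. The agent need not follow that plan later.

**Proposition 2.1.** *Every mechanism has a $\chi$-SCE, for every $\chi\in[0,1]^N$.*

Cohen and Li point out that SCE depends on action labels, and that agents may overlook how others respond to observed moves. We do not want our positive results to rest on these features, so we work with a restricted class of mechanisms.

A mechanism is **transparent** if it consists of finitely many stages of the following form. First a public announcement is drawn, from a distribution that may depend on all earlier messages and announcements. Then the agents simultaneously send private messages. An agent's menu depends only on the announcements and his own earlier messages, and each message's label records the announcements so far. The mechanism is **noisy** if the support of each announcement does not depend on the messages.

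**Lemma 2.2.** *Take a transparent mechanism that is noisy or has two agents. Let $I$ be an information set reached with positive probability under $\sigma$. Under the cursed conjecture at $I$, and for any plan:*

1. *The type profile has its Bayesian posterior distribution, and is independent of all messages and announcements.*
2. *Each opponent's sequence of past messages has its Bayesian posterior distribution.*
3. *Future announcements follow the true rules, and each opponent responds only to the announcements and his own messages.*
4. *If $n=2$, messages and announcements have the same joint distribution as under the Bayesian conjecture.*

### 2.2 Characterization of implementable rules

Let $K\subseteq[0,1]^N$ be nonempty and closed. A mechanism **$\varepsilon$-implements $f$ on $K$** if, for every $\chi\in K$, every $\chi$-SCE and every $\theta$:

- the distribution of the alternative is within $\varepsilon$ of $f(\theta)$ in total variation, and
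- each agent's expected transfer is at most $\varepsilon$ in absolute value.

The rule is **virtually implementable on $K$** if such a mechanism exists for every $\varepsilon>0$. Agent $i$ is **possibly rational** if $\chi_i=0$ for some $\chi\in K$.

The rule is **incentive feasible for $i$** if, for all $\theta_i$ and $\theta_i'$,
$$
\mathrm E[u_i(f(\theta),\theta)\mid\theta_i]\ \ge\ \mathrm E[u_i(f(\theta_i',\theta_{-i}),\theta)\mid\theta_i],
$$
and the left side is nonnegative when $i\in N_0$.

Next we define measurability. Let $\Psi_i^0$ be the trivial partition of $\Theta_i$. Given the partitions $\Psi^{\ell-1}$, put two types of agent $i$ in the same cell of $\Psi_i^\ell$ if they agree on
$$
p(C\mid\theta_i)\quad\text{and}\quad \mathrm E[u_i(x,\theta)\mid\theta_i,C]\qquad\text{for all }C\in\Psi_{-i}^{\ell-1},\ x\in X. \tag{1}
$$
By induction $\Psi^\ell$ refines $\Psi^{\ell-1}$. Fix $L\ge1$ with $\Psi^{L+1}=\Psi^L$, and write $\Psi=\Psi^L$. We write $\psi_i$ for the cell of $\Psi_i$ that contains $\theta_i$. A rule is **measurable** if it depends on $\theta$ only through $\psi$.

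Agent $i$ has **interdependent values** if, for each $\theta_i$, there is an $x$ such that $\mathrm E[u_i(x,\theta)\mid\theta_i,\psi_{-i}]$ varies with $\psi_{-i}$. Suppose that at least two agents have more than one type. Then for generic payoffs the cells of $\Psi$ are singletons, every rule is measurable, and every agent has interdependent values.

**Theorem 2.3.** *Suppose that agent $i$ has interdependent values whenever $\chi_i>0$ for some $\chi\in K$. For any rule $f$, the following are equivalent:*

1. *$f$ is virtually implementable on $K$.*
2. *For every $\varepsilon>0$, some noisy transparent mechanism $\varepsilon$-implements $f$ on $K$, with transfers at most $\varepsilon$ in absolute value at every terminal history.*
3. *$f$ is measurable, and is incentive feasible for every possibly rational agent.*

The substance is that statement 3 implies statement 2. The mechanism opens with a small-stakes questionnaire, and each agent's last answer becomes his default report. He can override the default completely at the start of the cooling-off period, so he has no reason to answer falsely. Truthful defaults make the later announcements informative.

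Agents whose degree exceeds a threshold then postpone revising until their right expires. Agents below the threshold are so close to rational that an Abreu–Matsushima argument makes their revisions truthful. We choose the threshold first and the length of the cooling-off period last, so the two arguments cover all degrees.

**Corollary 2.4.** *If all agents have interdependent values and $0<\underline\chi\le1$, then every measurable rule is virtually implementable on $[\underline\chi,1]^N$.*

**Corollary 2.5.** *If all agents have interdependent values, then a rule is virtually implementable on $[0,1]^N$ if and only if it is virtually implementable for rational agents.*

For example, consider selling one object to bidders with affiliated signals. Suppose each bidder has at least two possible signals, and each value is strictly increasing in every signal. Expected values are then strictly increasing in own signals, so every rule is measurable, and values are interdependent.

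By Corollary 2.4, a seller facing slightly cursed bidders can extract nearly the full surplus. This holds even with independent signals, where the method of Crémer and McLean (1988) is unavailable. By Corollary 2.5, a seller who knows nothing about their cursedness can approximate the equilibrium outcome of any voluntary auction with rational bidders.

### 2.3 The number of stages

A small bias can only be exploited slowly. Define
$$
D(\theta_i)=\Big(\sum_{x\in X}\operatorname{Var}\big(u_i(x,\theta)\mid\theta_i\big)\Big)^{1/2}.
$$

**Theorem 2.6.** *Let $n=2$. In any $\chi$-SCE of a transparent mechanism with $T$ stages, no change of strategy raises the true expected payoff of type $\theta_i$ by more than $\chi_iD(\theta_i)(1+\sqrt T)$.*

*Proof.* Condition on $\theta_i$ throughout. Let $u=(u_i(x,\theta))_{x\in X}$, and let $I_t$ be the agent's information set at stage $t$. Put $W_t=\mathrm E[u\mid I_t]$ and $W_{T+1}=u$. By Lemma 2.2, the perceived payoff of a plan at $I_t$ is the true conditional expectation, under that plan, of
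$$
q\cdot\big(\chi_iW_t+(1-\chi_i)u\big)+\mu_i,
$$
where $(q,\mu)$ is the final contract. Let $A_t$ be its maximum over plans, and let $A_{T+1}=q\cdot u+\mu_i$.

The equilibrium move at $I_t$ begins an optimal plan, and the agent is free to continue that plan. Since $\|q\|\le1$ in the Euclidean norm,
$$
\mathrm E A_{t+1}\ \ge\ \mathrm E A_t-\chi_i\,\mathrm E\|W_{t+1}-W_t\|\qquad(t=1,\dots,T).
$$
Martingale increments are orthogonal, so the Cauchy–Schwarz inequality gives $\sum_t\mathrm E\|W_{t+1}-W_t\|\le D(\theta_i)\sqrt T$. Hence the equilibrium payoff is at least $\mathrm EA_1-\chi_iD(\theta_i)\sqrt T$. On the other hand, the true payoff of any strategy is at most $\mathrm EA_1+\chi_i\mathrm E\|u-W_1\|$, and $\mathrm E\|u-W_1\|\le D(\theta_i)$. ∎

The bound on the variation of a martingale is familiar from repeated games with incomplete information (Mertens and Zamir, 1977). Under private values $D(\theta_i)=0$, and the classical constraints return. So the interdependence assumption cannot be dropped from Theorem 2.3.

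**Corollary 2.7.** *Let two agents have interdependent values and a common degree $\chi$. Let $f$ be measurable, but not incentive feasible for some agent. For each sufficiently small $\varepsilon$, the least number of stages of a transparent mechanism that $\varepsilon$-implements $f$ is of exact order $\chi^{-2}$ as $\chi\to0$.*

*Proof.* Under $f$, some type gains $\zeta>0$ by misreporting or vetoing. In the mechanism he gains at least $\zeta-6\varepsilon$ by imitating the other type or vetoing, so Theorem 2.6 gives the lower bound. The upper bound is the choice of $T$ in (7) below, where only $\chi_0$ depends on $\chi$. ∎

## 3 Common-value auctions

The general mechanism is elaborate and approximate. In the standard auction model, a simple format removes the winner's curse exactly.

An object has common value $V$. The signals $X_1,\dots,X_n$ lie in $[\underline x,\overline x]$, and their joint density is symmetric, affiliated, positive and continuous. Let $Y=\max_{j\ne1}X_j$. Assume that
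$$
v(x,y)=\mathrm E[V\mid X_1=x,\ Y=y]
$$
is continuous and strictly increasing in each argument. In the symmetric equilibrium of the second-price auction, rational bidders bid $v(x,x)$ (Milgrom and Weber, 1982).

For $a<b$, define
$$
w_{ab}(x)=\mathrm E[V\mid X_1=x,\ a\le Y\le b].
$$
This is continuous in $(a,b,x)$ and, by affiliation, nondecreasing in $x$. Moreover,
$$
w_{ab}(a)>v(a,a)\quad\text{and}\quad w_{ab}(b)<v(b,b). \tag{2}
$$
So we can fix a **balanced cutoff** $c\in(a,b)$ with $w_{ab}(c)=v(c,c)$. A bidder with signal $c$ would not change his valuation on learning that he was tied for the lead. For him the winner's curse offsets the loser's curse, in the sense of Holt and Sherman (1994).

The **balanced bisection auction** adapts the private-value bisection auction of Grigorieva, Herings, Müller and Vermeulen (2007). It starts with all bidders active and the interval $[\underline x,\overline x]$.

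1. Given the current interval $[a,b]$ and its balanced cutoff $c$, each active bidder privately says *high* or *low*.
2. If everyone says *low*, the interval becomes $[a,c]$. Otherwise it becomes $[c,b]$, and each bidder who said *low* is eliminated and privately names a number in $[a,c]$.
3. When one bidder remains, he wins and pays $v(y,y)$, where $y$ is the highest number named. If this never happens, there is no sale.

After each round, a bidder learns only whether he has won, has been eliminated, or goes on. A bidder is **truthful** if he says *high* exactly when his signal exceeds the cutoff and, when eliminated, names the permitted number closest to his signal.

This game is infinite, so we follow the treatment of clock auctions in Cohen and Li (2022, Section 4). Against truthful rivals, an active bidder knows his signal $x$ and that $Y\in[a,b]$. He forecasts $Y$ correctly, but values winning against $Y=y$ at $\chi_iw_{ab}(x)+(1-\chi_i)v(x,y)$. Truthful bidding is an equilibrium if each truthful move begins a plan that is optimal by this standard.

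**Theorem 3.1.** *For every $\chi\in[0,1]^N$, truthful bidding is an equilibrium of the balanced bisection auction. Almost surely, the auction ends after finitely many rounds, with the same winner and price as the second-price auction with rational bidders.*

*Proof.* Every infinite sequence of answers shrinks the interval to a point. Otherwise the intervals decrease to some $[a,b]$ with $a<b$. Each cutoff is an endpoint of the next interval, so a subsequence of the cutoffs converges to $a$ or to $b$. By continuity, this contradicts (2). The claim about the outcome follows, since signals are almost surely distinct.

An eliminated bidder is indifferent about the number he names. An active bidder's pure plan at $[a,b]$ is therefore summarized by the point $r\in[a,b]$ to which his answers would shrink the interval. Saying *high* leaves available exactly the points $r\ge c$, and saying *low* leaves the points $r\le c$. Up to null events he wins if and only if $Y<r$, and then pays $v(Y,Y)$. So his perceived payoff is the integral over $y\in[a,r]$, against a positive density, of
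$$
\chi_iw_{ab}(x)+(1-\chi_i)v(x,y)-v(y,y).
$$
If $y\le c\le x$, this expression is nonnegative, because $w_{ab}(x)\ge v(c,c)\ge v(y,y)$ and $v(x,y)\ge v(y,y)$. Thus some $r\ge c$ is optimal when $x\ge c$. If $x\le c\le y$, the inequalities reverse, so some $r\le c$ is optimal when $x\le c$. ∎

Cursed and rational bidders generally make different plans in this auction. The cutoffs ensure that they agree on the one question currently being asked.

## 4 Discussion

Corollary 2.4 is best read as a property of the theory. It shows that incentive compatibility is not robust to a slight failure of hypothetical thinking once mechanisms may be long. Work on optimal design under SCE must therefore restrict the mechanism or modify the behavioral model. Theorem 2.6 quantifies one such restriction, but only for two agents and transparent mechanisms.

The proof relies on the fact that SCE agents do not foresee their own changes of plan. A person who has postponed the same decision many times may notice the pattern. We have not characterized implementation for such agents.

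Both constructions use detailed knowledge of the prior and the payoffs. The general one also needs finite type spaces and a small subsidy. Theorem 3.1 avoids these two requirements, but it establishes only one equilibrium, and it relies on eliminated bidders reporting honestly when indifferent.

## A Omitted proofs

### A.1 Proof of Proposition 2.1

We follow the existence argument of Cohen and Li. For large $\nu$, restrict strategies and plans to put probability at least $1/\nu$ on every action. Given a restricted profile, compute both conjectures at each $I$ from that profile. They are continuous in the profile.

Let the best responses at $I$ be the first moves of optimal restricted plans. By perfect recall, the continuations after different actions at $I$ can be optimized separately. The best responses are thus the maximizers of a linear function on a polytope, and form a nonempty convex set. The correspondence has a closed graph by the maximum theorem. Kakutani's theorem gives a fixed point $\sigma^\nu$.

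Pass to a subsequence along which the profiles, conjectures and optimal plans converge. Every plan is a limit of restricted plans, so the limiting plans are optimal. ∎

### A.2 Proof of Lemma 2.2

The coarse sets of agent $j$ are indexed by the announcements so far and his own past messages. Indeed, this partition satisfies perfect recall. No coarser one is possible, because the labels reveal the announcements and perfect recall requires him to remember his messages.

Fix $\nu$. In the conjecture at $I$, nature draws $\theta$ from its posterior given $I$. At each earlier announcement that can lead to $I$, nature draws the observed value for sure. By the chain rule, each opponent's coarse strategy generates the posterior distribution of his past messages, independently of $\theta$.

Every resulting combination of types and messages leads to $I$. If the mechanism is noisy, this is because any messages can produce the observed announcements. If $n=2$, it is because the single opponent's messages are consistent with $I$, and the announcement rules do not involve $\theta$. So conditioning on $I$ changes nothing. At chance moves after $I$, the event $I$ has already occurred, so nature uses the true rules. This proves parts 1–3 for each $\nu$.

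For part 4, let $F$ be a coarse set at which the opponent $j$ moves after $I$. Conditional on $I$ and $F$, the probability of $\theta_j$ is proportional to $p(\theta_j\mid\theta_i)$ times the product of the probabilities with which type $\theta_j$ sends the messages recorded in $F$. No other factor in the probability of a history involves $\theta_j$. Hence this is also the true distribution of $\theta_j$ given $\theta_i$ and all messages and announcements so far, whatever plan $i$ follows. Each of $j$'s conjectured messages therefore has the correct conditional distribution.

Since $I$ has positive probability under $\sigma$, the posteriors converge to those under $\sigma$. All four properties pass to the limit. ∎

### A.3 Proof of Theorem 2.3: necessity

Statement 2 implies statement 1 by definition. Assume statement 1, and take a mechanism that $\varepsilon$-implements $f$.

*Incentive feasibility.* Let $\chi\in K$ have $\chi_i=0$, and take a $\chi$-SCE. Each of $i$'s moves begins a plan that is optimal under Bayesian beliefs. By backward induction, his strategy is a best response. Type $\theta_i$ can imitate type $\theta_i'$, and can veto if $i\in N_0$. His payoffs from equilibrium play and from imitation are each within $3\varepsilon$ of the corresponding payoffs under $f$. Letting $\varepsilon\to0$ gives incentive feasibility.

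*Measurability.* Consider the reduced environment with type sets $\Psi_i$, prior $p(\psi)$, and utilities $\mathrm E[u_i(x,\theta)\mid\theta_i,\psi_{-i}]$. These utilities and the beliefs $p(\psi_{-i}\mid\theta_i)$ do not depend on the choice of $\theta_i\in\psi_i$, because $\Psi^{L+1}=\Psi^L$. Fix $\chi\in K$ and take a $\chi$-SCE of the mechanism in the reduced environment. Let each original type use the strategy and trembles of its cell.

The distribution of $\psi_{-i}$ and the play, given $\theta_i$, is then the same as in the reduced game given $\psi_i$. So the conditional frequencies at opponents' coarse sets, and at the mechanism's chance moves, agree with those of the reduced game. Under either conjecture and any plan, $\psi$ and the play are therefore distributed as in the reduced game. Given these, $\theta_{-i}$ has distribution $p(\cdot\mid\theta_i,\psi_{-i})$.

All perceived payoffs coincide, so we have a $\chi$-SCE of the original game whose outcome depends only on $\psi$. Thus $f$ varies by at most $2\varepsilon$ within each cell. Let $\varepsilon\to0$. ∎

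### A.4 Proof of Theorem 2.3: sufficiency

Assume statement 3. Fix $\varepsilon\in(0,1]$ and put $\alpha=\varepsilon/16$. We prepare two lemmas, define the mechanism, and then analyze an arbitrary equilibrium in five steps.

#### A.4.1 Preliminaries

A contract is **bounded** if its transfers lie in $[-1,1]$, so that its payoffs lie in $[-2,2]$. Payoffs are linear in convex combinations of contracts. The **null** contract is $x_0$ with no transfers.

We regard functions of cells as functions on $\Theta$. For a positive function $\Lambda$ on $\Theta$, the symbols $\mathrm E_\Lambda[\,\cdot\mid\theta_i]$ and $\operatorname{Cov}_\Lambda(\,\cdot\mid\theta_i)$ refer to the distribution proportional to $p(\theta_i,\cdot)\Lambda(\theta_i,\cdot)$.

We use a quadratic scoring rule. Fix a list of events $C$ about the reports of agents other than $i$. Let the vector $a\in[-1,1]^d$ have one coordinate for each $x\ne x_0$ and one for each event. The **score** $S_i(a)$ is the following contract. It selects each $x\ne x_0$ with probability $(1+a_x)/(2d)$, and $x_0$ otherwise. It pays agent $i$
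$$
\frac1{2d}\Big(\sum_C a_C\mathbf 1_C-\frac{\|a\|^2}2\Big)
$$
and pays the others nothing. This contract is bounded. If $a^*$ lists $i$'s expected valuations and his probabilities of the events, then his expected payoff equals
$$
-\|a-a^*\|^2/(4d) \tag{3}
$$
plus a term that does not depend on $a$.

The first lemma is a version of a construction of Abreu and Matsushima (1992b).

**Lemma A.1.** *There is a function $H$ from $\Psi$ to bounded contracts under which every rational type strictly prefers to report his own cell when the others report theirs.*

*Proof.* A report $r_i\in\Psi_i$ determines a cell $r_i^\ell\in\Psi_i^\ell$ for each $\ell\le L$. Let $H_i^\ell(r)$ be the following score for $i$. Its events are $\{r_{-i}^{\ell-1}=C\}$ for $C\in\Psi_{-i}^{\ell-1}$. Its vector lists the probabilities that types in $r_i^\ell$ assign to these cells, and their expected valuations conditional on $r_{-i}^{\ell-1}$. Let $H=\sum_\ell\omega_\ell\frac1n\sum_iH_i^\ell$, for positive weights $\omega_\ell$ summing to one.

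Suppose that $i$'s report is first wrong at level $\ell$. This changes no score at lower levels, and no other agent's score at level $\ell$. It strictly lowers his expected payoff from $H_i^\ell$, by (1) and (3), where we apply (3) to the valuation coordinates conditional on each $C$. Higher levels change his payoff by at most $4\sum_{\ell'>\ell}\omega_{\ell'}$. There are finitely many types and reports, so sufficiently fast-decreasing weights make every false report strictly worse. ∎

A cursed agent need not reveal his conditional valuations in this way, since the conditioning events are hypothetical. The second lemma replaces them with observed, but arbitrarily weak, signals.

Given functions $z_\ell:\Psi^{\ell-1}\to(-1,1)$ and $s\in\{-1,1\}^\ell$, put $\Lambda_s=\prod_{\ell'\le\ell}(1+s_{\ell'}z_{\ell'})$. Let $a_i^\ell(\theta_i,s)$ be the vector of the expectations $\mathrm E_{\Lambda_s}[\,\cdot\mid\theta_i]$ of
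$$
u_i(x,\theta)\quad(x\ne x_0)\qquad\text{and}\qquad\mathbf 1\{\theta_j\in C\}\quad(j\ne i,\ C\in\Psi_j^{\ell-1}).
$$
By (1), this vector is constant on each cell of $\Psi_i^\ell$.

**Lemma A.2.** *Given $z_1,\dots,z_{\ell-1}$ and $\delta_\ell\in(0,1)$, there is a $z_\ell$ with $|z_\ell|\le\delta_\ell$ such that, for all $i$ and $s$, distinct cells of $\Psi_i^\ell$ have distinct vectors $a_i^\ell(\cdot,s)$.*

*Proof.* Fix $i$, $s$ and two types. The difference between their vectors is a rational function of $z_\ell$ on the open cube $(-1,1)^{\Psi^{\ell-1}}$. Suppose it vanishes identically. Up to scale, we can make $\Lambda_s$ any positive function on $\Psi_{-i}^{\ell-1}$.

Letting $\Lambda_s$ approach the indicator of one cell $C$ shows that the two types have the same valuations conditional on $C$. Now let it approach the indicator of two cells $C\ne C'$, and consider an opponent $j$ with $C_j\ne C_j'$. This shows that the types assign the same odds to $C$ and $C'$. By (1), they lie in the same cell of $\Psi_i^\ell$.

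For types in distinct cells, the difference therefore vanishes only on a null set. Choose $z_\ell$ in the cube $|z_\ell|\le\delta_\ell$, outside these finitely many null sets. ∎

#### A.4.2 The mechanism

We choose the ingredients in the following order.

*The direct game.* Let $M_i=\Psi_i$, with the extra message *out* if $i\in N_0$. If the message profile $m$ contains no *out*, let
$$
g(m)=(1-\alpha)(f(m),0)+\alpha H(m).
$$
Otherwise $g(m)$ selects $x_0$ and charges $3\alpha$ to each agent who said *out*. Under Bayesian beliefs and truthful opponents, a possibly rational agent strictly prefers the truth in $g$. It beats other cells by incentive feasibility and Lemma A.1. It beats *out* because it yields at least $-2\alpha$.

*The news.* For each agent with interdependent values and each $\psi_i$, fix an alternative $x(\psi_i)$ whose conditional valuation varies with $\psi_{-i}$. The map $z\mapsto\operatorname{Cov}(u_i(x(\psi_i),\theta),z(\psi)\mid\theta_i)$ is a nonzero linear functional. Choose $z:\Psi\to[-1,1]$ outside the kernels of all these functionals.

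By continuity, there are $\gamma,\beta\in(0,1]$ and $\rho\in(0,\frac1{10}]$ such that every $\Lambda:\Psi\to[(1-\rho)^2,(1+\rho)^2]$ satisfies
$$
\mathrm E_\Lambda\big[U_i(g(\psi),\theta)-U_i(g(m_i,\psi_{-i}),\theta)\mid\theta_i\big]\ge\gamma, \tag{4}
$$
$$
\big|\operatorname{Cov}_\Lambda\big(u_i(x(\psi_i),\theta),z(\psi)\mid\theta_i\big)\big|\ge\beta. \tag{5}
$$
Here (4) holds for all types of possibly rational agents and all $m_i\ne\psi_i$. Inequality (5) holds for all types of agents with interdependent values.

*The questionnaire.* For $\ell=1,\dots,L$ in turn, choose $\delta_\ell\in(0,\rho/(2L)]$, and then choose $z_\ell$ by Lemma A.2. Next choose $\gamma_\ell>0$ so that using the vector $a_i^\ell(\cdot,s)$ of a wrong cell always costs at least $nL\gamma_\ell$ in (3). For $\ell\ge2$ we also require $4\delta_\ell<\alpha\gamma_{\ell-1}$. Every $\Lambda_s$ then takes values in $[1-\rho,1+\rho]$.

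*The constants.* Choose $\eta,\kappa\in(0,\alpha]$ and then an integer $J$ such that
$$
8\eta+8\kappa<\alpha\gamma_L,\qquad\kappa+2|\Psi|\kappa^2/\rho^2\le\alpha,\qquad J\ge8/\eta. \tag{6}
$$
Let $\chi_0$ be the smallest of $\gamma/(32J)$ and the numbers $\min_{\chi\in K}\chi_i$ for agents $i$ who are not possibly rational. Since $K$ is closed, $\chi_0>0$. Finally, let $T$ be the least integer with
$$
T>\Big(\frac{24n}{\chi_0\eta\beta\kappa}\Big)^2, \tag{7}
$$
and put $\delta=\kappa/\sqrt T$.

Play has three phases. Where no announcement or message is specified, it is trivial.

1. **Entry.** Each agent in $N_0$ privately says *in* or *out*. Play continues in either case.
2. **Questionnaire.** In round $\ell=1,\dots,L$, the mechanism announces $s_\ell\in\{-1,1\}$ with probability $(1+s_\ell z_\ell(r^{\ell-1}))/2$, where $r^0$ is the trivial cell. Each agent then reports a cell $r_i^\ell\in\Psi_i^\ell$. His last report $r_i=r_i^L$ is his **default**.
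3. **Cooling off.** There are dates $t=0,\dots,T$. At each date $t\ge1$, the mechanism announces $y_t\in\{-1,1\}$ with probability $(1+\delta y_tz(r))/2$. At every date, each agent either waits or sends a **revision**. A revision is a function that assigns a list in $M_i^J$ to each complete sequence $y\in\{-1,1\}^T$. Only his first revision counts, and he cannot wait at date $T$. Let $\tau_i$ be the date of his first revision.

Let $R_t(\psi)=\prod_{t'\le t}(1+\delta y_{t'}z(\psi))$. A sequence $(y_1,\dots,y_t)$ is **calm** if $|R_{t'}(\psi)-1|\le\rho$ for all $t'\le t$ and all $\psi\in\Psi$.

Agent $i$'s revision is **activated** with probability $1-\tau_i/T$, independently across agents. His **effective list** $e_i=(e_i^1,\dots,e_i^J)$ is his revision evaluated at $y$ if it is activated, and $(r_i,\dots,r_i)$ otherwise. We define four bounded contracts, averaging over activation in the first two.

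- The main contract $G$ is $\frac1J\sum_kg(e^k)$ if $y$ is calm, and null otherwise.
- The fine $\Phi$ selects $x_0$. If $y$ is calm, let $k$ be the first entry with $e^k\ne r$, and charge $1$ to each agent with $e_i^k\ne r_i$. If there is no such entry, or $y$ is not calm, charge nothing.
- The contract $Q$ is the average, over $i$ and $\ell$, of the scores $S_i(a_i^\ell(r_i^\ell,s_1,\dots,s_\ell))$. The events of this score are $\{r_j^{\ell-1}=C\}$ for $j\ne i$ and $C\in\Psi_j^{\ell-1}$.
- The bargain is $B=\frac1n\sum_iB_i$. If $i$ has interdependent values, define the appraisal
$$
W_{i,t}=\mathrm E_{\Lambda_sR_t}[u_i(x(r_i),\theta)\mid\theta_i],
$$
which is the same for every $\theta_i\in r_i$. If $\tau_i\ge1$ and $W_{i,\tau_i}<W_{i,\tau_i-1}$, then $B_i$ selects $x(r_i)$ and charges $W_{i,\tau_i}$ to agent $i$. In all other cases $B_i$ is null.

If someone said *out* at entry, the final contract is null. Otherwise it is
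$$
(1-\alpha-2\eta)G+\alpha Q+\eta\Phi+\eta B. \tag{8}
$$
In either case, each agent who said *in* also receives $10\alpha$. The mechanism is finite, noisy and transparent. Its transfers never exceed $3\alpha+3\alpha+10\alpha=\varepsilon$ in absolute value.

We record two estimates. Let $P_r$ be the distribution of $y$ given the defaults $r$, and let $P_0$ be the distribution of fair coins. The density of $P_r$ with respect to $P_0$ is $R_T(r)$. Under $P_0$, the process $R_t(r)$ is a martingale with mean $1$ and variance at most $e^{\kappa^2}-1\le2\kappa^2$. Hence $P_r$ is within $\kappa$ of $P_0$ in total variation. By Kolmogorov's maximal inequality, $P_0(y\text{ is not calm})\le2|\Psi|\kappa^2/\rho^2$. Using (6), for all $r$ and $r'$,
$$
\|P_r-P_{r'}\|_{\mathrm{TV}}\le2\kappa,\qquad P_r(y\text{ is not calm})\le\alpha. \tag{9}
$$

Now fix $\chi\in K$ and any $\chi$-SCE. We consider only information sets reached with positive probability. To show that an action is not played, it suffices to improve strictly on every plan that begins with it.

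Under both conjectures, an agent's messages influence the other agents only through the announcements (Lemma 2.2). In particular, his messages in the cooling-off phase influence neither the announcements nor the other agents.

#### A.4.3 Step I: everyone enters

Saying *out* at entry yields $0$. Instead, an agent in $N_0$ can say *in*, and at date $0$ send the revision that lists *out* in every entry. If another agent vetoes, he gets $10\alpha$. Otherwise $G$ gives him at least $-3\alpha$, and the remaining terms of (8) give at least $-6\alpha$. His total is then at least $\alpha$. So nobody vetoes. By Lemma 2.2, both conjectures later assign probability zero to a veto.

#### A.4.4 Step II: reports before round $L$ are truthful

Suppose that all reports before round $\ell\le L$ are truthful. Agent $i$'s posterior in round $\ell$ is then proportional to $p\Lambda_s$. Each event in his score concerns a single opponent. So by Lemma 2.2, under both conjectures, his expected valuations and event probabilities are $a_i^\ell(\theta_i,s)$. A false report therefore costs him at least $\alpha\gamma_\ell$ through his round-$\ell$ score.

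Let $\ell<L$, and take a plan that begins with a false report. Replace that report by the truth, and afterwards behave as the plan would have done. This has only two effects beyond his round-$\ell$ score. It changes other agents' transfers, which do not concern him. It also changes the distribution of $s_{\ell+1}$ by at most $\delta_{\ell+1}$. His perceived payoff thus rises by at least $\alpha\gamma_\ell-4\delta_{\ell+1}>0$. By induction, all reports before round $L$ are truthful.

#### A.4.5 Step III: defaults are truthful

Take a plan that begins with a false report in round $L$. For each $y$, it induces a distribution over the agent's effective list. Consider a new plan that reports truthfully and sends a random revision at date $0$, whose value at each $y$ has exactly this distribution. A revision at date $0$ is activated for sure.

Hold fixed $\theta$, the other agents' messages, and $y$. The two plans then give the same expected payoff from $G$. Their payoffs from $\eta\Phi+\eta B$ differ by at most $8\eta$.

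By (9), changing the default moves the distribution of $y$ by at most $2\kappa$, which affects the payoff by at most $8\kappa$. As in Step II, truthfulness gains at least $\alpha\gamma_L$ through the score. By (6), the new plan is strictly better under both conjectures.

Hence $r=\psi$ with probability one. Agent $i$'s posterior at date $t$ is therefore proportional to $p\Lambda_sR_t$. When the announcements so far are calm, (4) and (5) apply with $\Lambda=\Lambda_sR_t$.

#### A.4.6 Step IV: agents with $\chi_i\ge\chi_0$ wait

Such an agent has interdependent values. Suppose that $t<T$, that he has not yet revised, and that $(y_1,\dots,y_t)$ is calm. Compare sending a revision now with waiting and sending the same revision at date $t+1$.

Waiting lowers the probability of activation by $1/T$. This costs at most $4/T$ through $G$ and $\Phi$. The contracts $Q$ and $B_j$ for $j\ne i$ are unaffected.

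It remains to value $B_i$. Write $u=u_i(x(\psi_i),\theta)$ and $\Lambda=\Lambda_sR_t$. Under both conjectures, $u$ has mean $W_{i,t}$. So if he revises now, $B_i$ is worth zero. If he waits, it is still worth zero under the Bayesian conjecture, because $W_{i,t+1}$ is the mean of $u$ given $y_{t+1}$.

Under the cursed conjecture, $u$ is independent of $y_{t+1}$. So if he waits, $B_i$ is worth the expectation of $(W_{i,t}-W_{i,t+1})^+$. Bayes' rule gives
$$
W_{i,t+1}-W_{i,t}=\frac{\delta y_{t+1}\operatorname{Cov}_\Lambda(u,z\mid\theta_i)}{1+\delta y_{t+1}\mathrm E_\Lambda[z\mid\theta_i]}.
$$
By (5) and $\delta\le\frac12$, one value of $y_{t+1}$ lowers the appraisal by at least $2\delta\beta/3$. That value has probability at least $\frac14$, whatever the defaults. The perceived gain from waiting is thus at least
$$
\chi_0\cdot\frac\eta n\cdot\frac{\beta\kappa}{6\sqrt T}-\frac4T,
$$
which is positive by (7). Hence, whenever $y$ is calm, this agent has $\tau_i=T$, and his effective list repeats his truthful default.

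#### A.4.7 Step V: all effective lists are truthful when $y$ is calm

Suppose not. Let $k$ be the first entry such that, with positive probability, $y$ is calm and $e^k\ne\psi$. Then some agent $i$ sends a first revision $m$ with positive probability, at an information set $I$ at a date $t<T$, such that $m^k(y)\ne\psi_i$ for some calm $y$ consistent with $I$. By Step IV, $\chi_i<\chi_0$. So $i$ is possibly rational, and (4) applies.

Modify $m$ by setting $m^k(y)=\psi_i$, for this $k$ and this $y$ only. The change matters only if $y$ occurs and the revision is activated. It then affects only $G$ and $\Phi$.

Condition the Bayesian conjecture on $y$ and on activation. Let $\pi$ be the probability that another agent's effective list is false in entry $k$. By the choice of $k$, no effective list is false in an earlier entry. So the original revision is fined for sure, while the modified one escapes the fine with probability at least $\pi$.

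In entry $k$ of $G$, the gain from truthfulness would be at least $\gamma$ against truthful opponents, by (4) with $\Lambda=\Lambda_sR_T$. The realized gain always lies in $[-4,4]$, so against the actual opponents its expectation is at least $\gamma-8\pi$. The weight on $G$ lies in $[\frac12,1]$. By (6), the conditional gain is therefore at least
$$
\frac\gamma{2J}-\frac{8\pi}J+\eta\pi\ \ge\ \frac\gamma{2J}.
$$
Under the cursed conjecture, the corresponding conditional loss is at most $4$.

Finally, we compare the probabilities that the two conjectures assign to $y$. Each is an average, over default profiles $r$, of $2^{t-T}R_T(r)/R_t(r)$. Since $y$ is calm, these numbers differ by a factor of at most $((1+\rho)/(1-\rho))^2\le2$. Let $P>0$ be the Bayesian probability of $y$. The modification raises the perceived payoff by at least
$$
\Big(1-\frac tT\Big)P\Big[(1-\chi_i)\frac\gamma{2J}-8\chi_i\Big].
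$$
This is positive because $\chi_i<\gamma/(32J)\le\frac12$, which contradicts the optimality of $m$.

Thus $G=g(\psi)$ whenever $y$ is calm. By (8) and (9), in every state $\theta$ the distribution of the alternative is a mixture that puts weight at least $(1-\alpha)^2(1-3\alpha)\ge1-\varepsilon$ on $f(\theta)$. The profile $\chi\in K$ and the equilibrium were arbitrary, so statement 2 holds. ∎

## References

Abreu, D., and H. Matsushima (1992a): "Virtual Implementation in Iteratively Undominated Strategies: Complete Information," *Econometrica*, 60, 993–1008.

Abreu, D., and H. Matsushima (1992b): "Virtual Implementation in Iteratively Undominated Strategies: Incomplete Information," unpublished manuscript.

Ahn, D. S., M. Zhang, and M. Zhang (2026): "Mechanism Design Beyond Expected Utility: Dynamic (In)Consistency and Full Surplus Extraction," arXiv:2612.38125.

Akerlof, G. A. (1991): "Procrastination and Obedience," *American Economic Review*, 81.

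Chen, Y., A. Eden, and J. Wang (2021): "Cursed yet Satisfied Agents," arXiv:2104.00835.

Cohen, S., and S. Li (2022): "Sequential Cursed Equilibrium," arXiv:2212.06025.

Crémer, J., and R. P. McLean (1988): "Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions," *Econometrica*, 56.

Eliaz, K., and R. Spiegler (2006): "Contracting with Diversely Naive Agents," *Review of Economic Studies*, 73.

Esponda, I., and E. Vespa (2014): "Hypothetical Thinking and Information Extraction in the Laboratory," *American Economic Journal: Microeconomics*, 6.

Eyster, E., and M. Rabin (2005): "Cursed Equilibrium," *Econometrica*, 73, 1623–1672.

Green, J. (1987): "'Making Book Against Oneself,' the Independence Axiom, and Nonlinear Utility Theory," *Quarterly Journal of Economics*, 102.

Grigorieva, E., P. J.-J. Herings, R. Müller, and D. Vermeulen (2007): "The Private Value Single Item Bisection Auction," *Economic Theory*, 30.

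Holt, C. A., and R. Sherman (1994): "The Loser's Curse," *American Economic Review*, 84.

Mertens, J.-F., and S. Zamir (1977): "The Maximal Variation of a Bounded Martingale," *Israel Journal of Mathematics*, 27.

Milgrom, P. R., and R. J. Weber (1982): "A Theory of Auctions and Competitive Bidding," *Econometrica*, 50, 1089–1122.

O'Donoghue, T., and M. Rabin (1999): "Doing It Now or Later," *American Economic Review*, 89.

Rivera Mora, E., and P. Strack (2025): Working paper, as described in Ahn, Zhang, and Zhang (2026).

Rubbini, G. (2023): "Mechanism Design without Rational Expectations," arXiv:2305.07472.

Yu, P. C. (2021): "Optimal Retirement Policies with Present-Biased Agents," *Journal of the European Economic Association*, 19.
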